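\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Sharp almost global existence for cubic NLS]{The sharp almost global existence time for cubic nonlinear Schr\"odinger equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the one-dimensional Schr\"odinger equation with an arbitrary cubic nonlinearity and data $\eps\psi$ in a weighted Sobolev space, we find the optimal constant $s_*$ such that the decay estimate $\|u(t)\|_{L^\infty}\lesssim\eps t^{-1/2}$ holds up to time $\exp(S\eps^{-2})$ for all $S<s_*$. For generic coefficients and data, the solution is global if $s_*=\infty$ and otherwise leaves the small data regime at time $\exp((s_*+o(1))\eps^{-2})$. For a class of nonlinearities including $i|u|^2u$, and every nonzero Schwartz function $\psi$, it blows up at that time.
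\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns small solutions of
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\tfrac12\partial_{xx})u=N(u):=\lambda_1\bar u^3+\lambda_2u^3+\lambda_3|u|^2\bar u+\lambda_4|u|^2u,\\
u(1)=\eps\psi,
\end{cases}
\end{equation}
on the real line. Here $\lambda=(\lambda_1,\dots,\lambda_4)\in\C^4$, and $\psi\neq0$ belongs to the space $\Sigma$ with norm $\|\psi\|_\Sigma=\|\psi\|_{L^2}+\|\partial_x\psi\|_{L^2}+\|x\psi\|_{L^2}$. We write $T_{\max}$ for the maximal time of existence, $\wh\psi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\psi\,dx$, and
\[
\gamma:=2\Im\lambda_4,\qquad J:=x+it\partial_x.
\]
Murphy and Pusateri \cite{MP} proved that for some small $c>0$ the solution exists and obeys
\begin{equation}\label{bound}
\|\wh u(t)\|_{L^\infty}+t^{\frac12}\|u(t)\|_{L^\infty}+t^{-\frac14}\|Ju(t)\|_{L^2}\le C\eps
\end{equation}
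for $1\le t\le\exp(c\eps^{-2})$. Our main result, Theorem~\ref{thm:main}, determines the optimal $c$ for every $\lambda$ and $\psi$.

More is known in the gauge-invariant case $\lambda_1=\lambda_2=\lambda_3=0$. Small solutions are global if $\gamma\le0$ \cite{HN98,Sh}. If $\gamma>0$, then
\begin{equation}\label{SS}
\liminf_{\eps\to0}\eps^2\log T_{\max}\ge\big(\gamma\|\wh\psi\|_{L^\infty}^2\big)^{-1}
\end{equation}
by work of Sunagawa \cite{Su}, Sagawa--Sunagawa \cite{SS} and Sagawa--Sunagawa--Yasuda \cite{SSY}. The paper \cite{SS} allows non-gauge-invariant terms containing derivatives, but excludes $\bar u^3$, $u^3$ and $|u|^2\bar u$. In the other direction, \cite{MP} shows for $N=i|u|^2u$ that either blowup or norm growth occurs. Particular blowup solutions were constructed in \cite{CMZ,CHM}, and with small data by Kita \cite{K}. We know of no earlier upper bound matching \eqref{SS}.

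Without gauge invariance, Hayashi and Naumkin obtained global solutions under structural conditions on the coefficients and the data; see \cite{HN04,HN15,N}. Their work identifies an ODE at frequency zero as the source of extra logarithmic decay. For \eqref{nls} this ODE is
\begin{equation}\label{ode}
z'=F(z):=\tfrac{\lambda_1}{\sqrt3}\bar z^3-\tfrac{\lambda_2}{\sqrt3}z^3-i\lambda_3|z|^2\bar z-i\lambda_4|z|^2z .
\end{equation}
Let $z(s)$ be the solution with $z(0)=z_0:=\wh\psi(0)$, and let $[0,s_0)$ be its maximal forward interval of existence. With the convention $1/0=\infty$, define
\begin{equation}\label{sstar}
s_*:=\begin{cases}s_0,&\gamma\le0,\\[1mm]
\displaystyle\min\Big\{\frac1{\gamma\|\wh\psi\|_{L^\infty}^2},\ \inf_{0\le\sigma<s_0}\Big(\sigma+\frac1{\gamma|z(\sigma)|^2}\Big)\Big\},&\gamma>0.\end{cases}
\end{equation}
Then $0<s_*\le s_0$. Let $\Phi_s(B)=B/(1-\gamma Bs)$ be the flow of $B'=\gamma B^2$, and for $0\le s<s_*$ put
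\[
\Lambda(s)^2:=\max\Big\{\Phi_s\big(\|\wh\psi\|_{L^\infty}^2\big),\ \max_{0\le\sigma\le s}\Phi_{s-\sigma}\big(|z(\sigma)|^2\big)\Big\}.
\]

\begin{theorem}[Sharp almost global existence]\label{thm:main}
Let $\lambda\in\C^4$, $\psi\in\Sigma\setminus\{0\}$ and $0<S<s_*$. For all small $\eps$, the solution of \eqref{nls} exists on $[1,\exp(S\eps^{-2})]$ and satisfies \eqref{bound} there, with $C$ independent of $\eps$. At $t=\exp(S\eps^{-2})$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\eps^{-1}\|\wh u(t)\|_{L^\infty}=\lim_{\eps\to0}\eps^{-1}t^{\frac12}\|u(t)\|_{L^\infty}=\Lambda(S).
\end{equation}
If $s_*<\infty$, then $\Lambda(S)\to\infty$ as $S\uparrow s_*$. In particular, the first assertion fails for $S=s_*$.
\end{theorem}

To describe what happens beyond these times, define real functions $p,q$ by
\[
p(\theta)+iq(\theta)=e^{-i\theta}F(e^{i\theta}).
\]
In polar coordinates \eqref{ode} reads $r'=r^3p(\theta)$, $\theta'=r^2q(\theta)$. We call $\lambda$ \emph{nondegenerate} if \eqref{ode} has no nonzero constant or periodic solution. Thus $\lambda$ is degenerate when $p$ and $q$ have a common zero, or when $q$ has no zero and $\int_0^{2\pi}p/q=0$. Changing $\Im\lambda_4$ adds a constant to $p$ and does not affect $q$, so almost every $\lambda$ is nondegenerate. We call $z_0$ \emph{regular} if $z_0\ne0$ and either $q(\arg z_0)\ne0$ or $q'(\arg z_0)<0$. Unless $q\equiv0$, all points outside at most four lines are regular.

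\begin{theorem}[Global existence and norm growth]\label{thm:global}
Let $\delta>0$ be sufficiently small depending on $\lambda$, and let $T_\delta$ be the first time at which $\|\wh u(t)\|_{L^\infty}=\delta$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then $\eps^2\log T_\delta\to s_*$ as $\eps\to0$.
\item[(ii)] Let $\gamma\le0$, let $\lambda$ be nondegenerate, and let $z_0$ be regular. If $s_*<\infty$, then $\eps^2\log T_\delta\to s_*$. If $s_*=\infty$, then for small $\eps$ the solution is global and \eqref{bound} holds for all $t\ge1$.
\item[(iii)] Let $\lambda$ be nondegenerate. All data of small norm $\eps$ in $\Sigma$ give global solutions obeying \eqref{bound} with $C=C(\lambda)$ if and only if $\gamma\le0$ and no solution of \eqref{ode} blows up forward in time.
\item[(iv)] If $\gamma\le0$ and \eqref{ode} has a nonconstant periodic solution, then all data of small norm $\eps$ in $\Sigma$ give solutions obeying \eqref{bound} up to time $\exp(c\eps^{-4})$.
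\end{itemize}
\end{theorem}

One might hope that $\eps^2\log T_{\max}\to s_*$ for every $\lambda$. This is false, as the first remark below shows. It is true, however, for the model $N=i|u|^2u$ of \cite{MP}, so that \eqref{SS} is optimal.

\begin{theorem}[Blowup]\label{thm:blowup}
There is an absolute constant $\kappa_0>0$ with the following property. Let $N(u)=\lambda_4|u|^2u$ with $\Im\lambda_4>0$ and $\Re\lambda_4\ge-\kappa_0\Im\lambda_4$, and let $\psi\neq0$ be a Schwartz function. Then $T_{\max}<\infty$ for all small $\eps$, and
\[
\lim_{\eps\to0}\eps^2\log T_{\max}=s_*=\frac1{2\Im\lambda_4\,\|\wh\psi\|_{L^\infty}^2}.
\]
Moreover, $\|u(t)\|_{L^\infty}$ is comparable to $(T_{\max}-t)^{-1/2}$ as $t\uparrow T_{\max}$.
\end{theorem}

\begin{remarks}\text{ }
\setlength{\leftmargini}{1.5em}
\begin{itemize}
\item Let $N=\pm|u|^2u+\alpha(u^3+3|u|^2\bar u)$ with $\alpha\ne0$ real and small. Then $q$ has no zero and $\int_0^{2\pi}p/|q|=\pm2\sqrt3\pi\alpha^2+O(\alpha^3)$. For the focusing sign $-$, Theorem~\ref{thm:global}(iii) gives global existence and decay for all small data. For the defocusing sign $+$, we have $s_*<\infty$ whenever $z_0\ne0$. Nevertheless $T_{\max}=\infty$, since the conserved energy $\int\frac12|u_x|^2+\frac12|u|^4+2\alpha\Re(u^3\bar u)\,dx$ controls $\|u\|_{L^\infty}$.

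\item The function minimized in \eqref{sstar} has derivative $1-2p(\arg z)/\gamma$. This vanishes in the gauge-invariant case, and we recover \eqref{SS}. In general $s_*$ can be strictly smaller, for instance if $|\wh\psi|$ is largest at $0$ and $p(\arg z_0)>\gamma/2>0$.

\item For $N=u^3$, the solution is global for small $\eps$ whenever $\Re z_0\ne0$. If $\Re z_0=0$, then $s_*=\sqrt3/(2|z_0|^2)$.

\item For $N=-\bar u^3$, the solutions of \eqref{ode} on the coordinate axes decay and all others blow up. The abstract of \cite{HN02} announces global existence and extra decay for open sectors around these axes. By Theorem~\ref{thm:main}, the bound \eqref{bound} cannot hold globally when $z_0$ is off the axes. We make no use of \cite{HN02}.

\item When $s_*=\infty$, we do not decide global existence for degenerate $\lambda$ (one such case is treated in \cite{HN15}), nor, outside case (iii), for non-regular $z_0$. We also leave Theorem~\ref{thm:blowup} open for $\Re\lambda_4<-\kappa_0\Im\lambda_4$ and for general $\psi\in\Sigma$.
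\end{itemize}
\end{remarks}

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
We rely on the usual local theory; see \cite[Theorem~1.3]{MP} and \cite{Caz}.

\begin{theorem}[Local well-posedness]
Problem \eqref{nls} has a unique maximal solution $u\in C([1,T_{\max});\Sigma)$. If $T_{\max}<\infty$, then $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T_{\max}$.
\end{theorem}

By Gronwall's inequality, the solution therefore continues as long as $\|u\|_{L^\infty}$ is bounded. We use the time $\tau=\log t$ and the quantities
\begin{gather*}
a(\tau,\xi)=e^{it\xi^2/2}\wh u(t,\xi),\qquad b(\tau)=a(\tau,0),\\
m(\tau)=\|a(\tau)\|_{L^\infty},\qquad E(\tau)=t^{-\frac14}\|Ju(t)\|_{L^2},\qquad X=m+E.
\end{gather*}
Up to a factor, $X$ is the bootstrap norm of \cite{MP}. The next lemma shows in particular that the solution continues as long as $X$ is bounded.

\begin{lemma}\label{lem:decay}
We have $X(0)\lesssim\eps\|\psi\|_\Sigma$ and
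\begin{gather}
\big|t^{\frac12}\|u(t)\|_{L^\infty}-m(\tau)\big|\lesssim E(\tau),\label{decay}\\
|a(\tau,\xi)-b(\tau)|\le E(\tau)\quad\text{if}\quad\xi^2e^\tau\le1.\label{inner}
\end{gather}
\end{lemma}

The main work is contained in two propositions, whose constants depend only on $\lambda$.

\begin{proposition}\label{prop:a}
We have
\begin{equation}\label{ab}
|\partial_\tau a|\lesssim X^3,\qquad|b'-F(b)|\lesssim|b|^2E+XE^2\lesssim X^2E .
\end{equation}
If $\xi^2e^{\tau_1}\ge1$ and $X\le\rho\le1$ on $[\tau_1,\tau_2]$, then
\begin{equation}\label{outer}
\Big||a(\tau_2,\xi)|^2-|a(\tau_1,\xi)|^2-\gamma\int_{\tau_1}^{\tau_2}|a(\tau,\xi)|^4\,d\tau\Big|\lesssim\rho^4+\rho^3\int_{\tau_1}^{\tau_2}E\,d\tau .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:E}
There is $\delta_1=\delta_1(\lambda)>0$ such that if $X\le\delta_1$ on $[0,\tau]$, then
\begin{equation}\label{E}
E(\tau)\lesssim X(0)e^{-\tau/6}+|b(\tau)|^3.
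\end{equation}
\end{proposition}

Thus $E$ soon becomes negligible. A frequency $\xi$ then follows \eqref{ode} until $t=\xi^{-2}$, and afterwards its squared amplitude follows $B'=\gamma B^2$. The parameter $\sigma$ in \eqref{sstar} is the switching time of the frequencies $|\xi|=\exp(-\sigma/2\eps^2)$. For Theorem~\ref{thm:global} it is essential that \eqref{E} involves $b$ rather than $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X\le A\eps$ on $[0,\tau_1]$, where $\tau_1\le S\eps^{-2}$ and $A$ will be chosen independently of $\eps$. Constants in $O(\cdot)$ may depend on $A,S,\psi,\lambda$. Write $s=\eps^2\tau$. By \eqref{E},
\begin{equation}\label{E2}
E(\tau)\le C_0\eps e^{-\tau/6}+O(\eps^3),\qquad\int_0^{\tau_1}E\,d\tau=O(\eps),
\end{equation}
with $C_0$ independent of $A$. Hence $b(\tau)=\eps z_0+\int_0^\tau F(b)+O(\eps^3)$ by \eqref{ab}, and Gronwall's inequality gives
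\begin{equation}\label{bz}
b(\tau)=\eps z(s)+O(\eps^3).
\end{equation}
Fix $\xi$, and put $B(s)=\eps^{-2}|a(\tau,\xi)|^2$ and $s_\xi=\max\{\eps,-\eps^2\log\xi^2\}$. By \eqref{outer} and \eqref{E2},
\begin{equation}\label{B}
B(s)=B(s_\xi)+\gamma\int_{s_\xi}^sB^2+O(\eps^2)\qquad\text{for }s\ge s_\xi.
\end{equation}
For $s\le\eps$, the first bound in \eqref{ab} gives $B(s)=|\wh\psi(\xi)|^2+O(\eps)$.

If $|\xi|\ge e^{-1/(2\eps)}$, then $s_\xi=\eps$, and Gronwall's inequality yields
\[
B(s)=\Phi_s(|\wh\psi(\xi)|^2)+O(\eps).
\]
If $|\xi|<e^{-1/(2\eps)}$, then $B(s)=|z(s)|^2+O(\eps)$ for $s\le s_\xi$. This follows from the H\"older continuity of $\wh\psi$ when $s\le\eps$, and from \eqref{inner}, \eqref{E2} and \eqref{bz} when $s\ge\eps$. By \eqref{B} and Gronwall's inequality,
\[
B(s)=\Phi_{s-\sigma}(|z(\sigma)|^2)+O(\eps),\qquad\sigma=\min\{s,s_\xi\}.
\]
Both estimates are uniform in $\xi$, because $B\le A^2$ and the comparison functions are bounded by $\max_{[0,S]}\Lambda^2$. In the second case $s_\xi$ takes every value in $(\eps,\infty]$. Taking the supremum over $\xi$, we find
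\[
\eps^{-2}m(\tau)^2=\Lambda(s)^2+O(\eps).
\]
Choose $A=\max_{[0,S]}\Lambda+C_0+2$. For small $\eps$ we obtain $X\le(A-1)\eps$ on $[0,\tau_1]$, so by continuity all these bounds hold on $[0,S\eps^{-2}]$. Now \eqref{bound} and \eqref{limit} follow from \eqref{decay} and \eqref{E2}.

Finally, let $s_*<\infty$. If $s_*=s_0$, then $\Lambda(S)\ge|z(S)|\to\infty$. If $s_*<s_0$, then $\gamma>0$ and the minimum in \eqref{sstar} is attained, either by the first entry or at some $\sigma<s_*$. In both cases $\Lambda(S)^2\ge[\gamma(s_*-S)]^{-1}$ for $S$ near $s_*$.
\end{proof}

Section~\ref{sec:basic} introduces self-similar variables and proves Lemma~\ref{lem:decay}. Propositions~\ref{prop:a} and~\ref{prop:E} are proved in Sections~\ref{sec:a} and~\ref{sec:E}, and Theorems~\ref{thm:global} and~\ref{thm:blowup} in Sections~\ref{sec:global} and~\ref{sec:blowup}. Appendix~\ref{sec:app} treats a function space used in Section~\ref{sec:blowup}.

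\section{Notation and useful lemmas}\label{sec:basic}

Unless stated otherwise, implicit constants depend only on $\lambda$. We write $\jy=(1+y^2)^{1/2}$, abbreviate the $L^r$-norm to $\|\cdot\|_r$, and denote the dual of $\Sigma$ by $\Sigma^*$.

\subsection{Linear theory}
Let $U_\alpha=e^{i\alpha\partial_{yy}/2}$, with $\alpha\in\{\pm1,\pm\frac13\}$. It is convolution with $(2\pi i\alpha)^{-1/2}e^{iy^2/2\alpha}$, and it is bounded on $\Sigma$ and on $\Sigma^*$. For $y\ge0$, the Fresnel integral $K_\alpha(y)=(2\pi i\alpha)^{-1/2}\int_y^\infty e^{ir^2/2\alpha}dr$ is $O(\jy^{-1})$, and $K_\alpha(0)=\frac12$. For $f\in\Sigma$, integration by parts gives
\[
U_\alpha f(0)-f(0)=\int_0^\infty K_\alpha(y)[f'(y)-f'(-y)]\,dy.
\]
Using also translation invariance, we obtain
\begin{equation}\label{fresnel}
|U_\alpha f(0)-f(0)|\lesssim\|\jy^{-1}f'\|_1,\qquad\|U_\alpha f-f\|_\infty\lesssim\|f'\|_2.
\end{equation}
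We will use Hardy's inequality $\|\jy^{-1}f\|_2\lesssim|f(0)|+\|f'\|_2$, and the following consequences of duality:
\begin{equation}\label{dual}
\|f\|_{\Sigma^*}\lesssim\min\{\|f\|_1,\|\jy^{-1}f\|_2\},\qquad\|f'\|_{\Sigma^*}\lesssim\|f\|_2.
\end{equation}
The harmonic oscillator $H=-\partial_{yy}+y^2$ is an isomorphism from $\Sigma$ to $\Sigma^*$. Expansion in Hermite functions shows that
\begin{equation}\label{osc}
\|yf'\|_2\lesssim\|Hf\|_2,\qquad\|yf'\|_\Sigma\lesssim\|Hf\|_\Sigma .
\end{equation}

\subsection{Self-similar variables}
Define $w$, $g$ and $D$ by
\[
u(t,x)=(it)^{-\frac12}e^{iy^2/2}w(\tau,y),\quad y=x/\sqrt t,\qquad g=U_1w,\qquad D=\partial_\tau+\tfrac12y\partial_y.
\]
The kernel of $U_1$ shows that
\begin{equation}\label{ag}
a(\tau,\xi)=g(\tau,e^{\tau/2}\xi),\qquad\partial_\tau a(\tau,\xi)=(Dg)(\tau,e^{\tau/2}\xi).
\end{equation}
Let $N_{-3}(w)=\bar w^3$, $N_3(w)=w^3$, $N_{-1}(w)=|w|^2\bar w$ and $N_1(w)=|w|^2w$. Sums over $k$ run over $\{\pm1,\pm3\}$. Equation \eqref{nls} becomes
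\begin{equation}\label{w}
Dw=\tfrac i2w_{yy}+\mathcal N,\qquad\mathcal N=\sum_k\mu_ke^{i(k-1)y^2/2}N_k(w),
\end{equation}
with $(\mu_{-3},\mu_3,\mu_{-1},\mu_1)=(i\lambda_1,-\lambda_2,\lambda_3,-i\lambda_4)$. Since $[y\partial_y,\partial_{yy}]=-2\partial_{yy}$, we have
\begin{equation}\label{comm}
DU_\alpha=U_\alpha(D-\tfrac{i\alpha}2\partial_{yy}),
\end{equation}
and so $Dg=U_1\mathcal N$. The identity $(y-r)^2+(k-1)r^2=k(r-\frac yk)^2+(1-\frac1k)y^2$ now gives
\begin{equation}\label{g}
Dg=\sum_k\nu_ke^{i\omega_ky^2}h_k,\qquad h_k(y)=[U_{1/k}N_k(w)](y/k),\qquad\omega_k=\tfrac{k-1}{2k}.
\end{equation}
Here $\nu_k=\mu_k/\sqrt k$, with $\sqrt k=i\sqrt{|k|}$ for $k<0$. Note that $\sum_k\nu_kN_k=F$. This factorization of the nonlinearity is due to Hayashi and Naumkin; see also its use in \cite{SS}.

\subsection{Proof of Lemma~\ref{lem:decay}}
The bound on $X(0)$ follows from $\Sigma\subset L^1$. Since $J=e^{ix^2/2t}it\partial_xe^{-ix^2/2t}$, we have $E=\|w_y\|_2=\|g_y\|_2$. By \eqref{fresnel},
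\begin{equation}\label{wg}
\|w-g\|_\infty\lesssim E,\qquad\|w\|_\infty\lesssim X.
\end{equation}
This proves \eqref{decay}, and \eqref{inner} follows from \eqref{ag} and Cauchy--Schwarz. \qed

\smallskip
We also record that Hardy's inequality and \eqref{wg} give
\begin{equation}\label{local}
\|\jy^{-1}w^j\|_2\lesssim|b|^j+X^{j-1}E,\qquad j=2,3.
\end{equation}

\section{Proof of Proposition~\ref{prop:a}}\label{sec:a}

We have $\|\partial_yN_k(w)\|_2\lesssim X^2E$. By \eqref{fresnel} and \eqref{wg}, it follows that $h_k(y)=N_k(g(y/k))+O(X^2E)$. Thus \eqref{ag} and \eqref{g} give
\begin{equation}\label{aeq}
\partial_\tau a(\tau,\xi)=\sum_k\nu_ke^{i\omega_k\xi^2e^\tau}N_k\big(a(\tau,\xi/k)\big)+O(X^2E).
\end{equation}
In particular $|\partial_\tau a|\lesssim X^3$.

At $\xi=0$ we have $b'=\sum_k\nu_kh_k(0)$. By \eqref{fresnel} and \eqref{local},
\[
|h_k(0)-N_k(w(0))|\lesssim\|\jy^{-1}w^2\|_2\|w_y\|_2\lesssim|b|^2E+XE^2.
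\]
Also $|N_k(w(0))-N_k(b)|\lesssim(|b|+E)^2E$ by \eqref{wg}. This proves \eqref{ab}.

For \eqref{outer}, multiply \eqref{aeq} by $2\bar a$, take the real part and integrate. The term $k=1$ gives $\gamma\int|a|^4$, and the error gives $O(\rho^3\int E)$. Each remaining term is the real part of
\[
\int_{\tau_1}^{\tau_2}e^{i\omega_k\xi^2e^\tau}f(\tau)\,d\tau=\int_{\tau_1}^{\tau_2}\frac{f(\tau)}{i\omega_k\xi^2e^\tau}\,\partial_\tau e^{i\omega_k\xi^2e^\tau}\,d\tau,
\]
where $\omega_k\neq0$, $|f|\lesssim\rho^4$ and $|f'|\lesssim\rho^6$. Integration by parts bounds this by $C\rho^4/(\xi^2e^{\tau_1})\le C\rho^4$. \qed

\section{Proof of Proposition~\ref{prop:E}}\label{sec:E}

Differentiating \eqref{g} in $y$ gives
\[
(D+\tfrac12)g_y=\sum_k\nu_ke^{i\omega_ky^2}\big(\partial_yh_k+2i\omega_kyh_k\big).
\]
The difficulty is the factor $y$. We remove it by a normal form built from $\zeta_k:=H^{-1}h_k$, which takes the place of the frequency decompositions in \cite{MP}.

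The computations below are justified as follows. We have $w\in C_\tau\Sigma\cap C^1_\tau\Sigma^*$ by \eqref{w}. Multiplication by $H^1$ functions is bounded on $\Sigma$ and $\Sigma^*$, so $N_k(w)$ and $h_k$ lie in the same class. Hence $D\zeta_k\in C_\tau\Sigma$ by \eqref{osc}.

\subsection{Estimation of $h_k$ and $\zeta_k$}
Assume $X\le1$ and put $\mathcal E=|b|^3+X^2E$. We claim that
\begin{equation}\label{h}
\|\partial_yh_k\|_2+\|h_k\|_{\Sigma^*}+\|Dh_k\|_{\Sigma^*}\lesssim\mathcal E.
\end{equation}
The first term is $O(X^2E)$. The second is controlled by \eqref{dual} and \eqref{local}. For the third, $D$ commutes with dilations, so by \eqref{comm} it suffices to estimate $(D-\frac i{2k}\partial_{yy})N_k(w)$ in $\Sigma^*$. By \eqref{w} and the product rule, this is a linear combination of terms of the form
\[
\partial_y(w^2w_y),\qquad ww_y^2,\qquad w^2\mathcal N,
\]
in which any factor may be conjugated. We have
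\[
\|w^2w_y\|_2\lesssim X^2E,\qquad\|ww_y^2\|_1\lesssim XE^2,\qquad\|\jy^{-1}w^2\mathcal N\|_2\lesssim X^2\mathcal E,
\]
so \eqref{h} follows from \eqref{dual}.

Next we show that
\begin{equation}\label{zeta}
\|\zeta_k\|_\Sigma+\|D\zeta_k\|_\Sigma+\|y\partial_{yy}\zeta_k\|_2\lesssim\mathcal E.
\end{equation}
The first bound is immediate from \eqref{h}. The other two follow from it, \eqref{h}, \eqref{osc} and the identities
\[
HD\zeta_k=Dh_k-(\partial_{yy}+y^2)\zeta_k,\qquad H\partial_y\zeta_k=\partial_yh_k-2y\zeta_k.
\]

\subsection{The normal form}
Set
\[
G=g_y-2\sum_k\nu_kye^{i\omega_ky^2}\zeta_k,\qquad\Gamma=\|G\|_2.
\]
Using $De^{i\omega y^2}=i\omega y^2e^{i\omega y^2}$ and $yh_k=y^3\zeta_k-y\partial_{yy}\zeta_k$, we compute
\[
(D+\tfrac12)G=\sum_k\nu_ke^{i\omega_ky^2}\big(\partial_yh_k-2i\omega_ky\partial_{yy}\zeta_k-2y\zeta_k-2yD\zeta_k\big).
\]
The right side is $O(\mathcal E)$ in $L^2$ by \eqref{h} and \eqref{zeta}. Solutions of the homogeneous equation have the form $e^{-\tau/2}G_0(e^{-\tau/2}y)$, with norm $e^{-\tau/4}\|G_0\|_2$. Therefore
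\[
\Gamma'\le-\tfrac14\Gamma+C\mathcal E\quad\text{a.e.},\qquad|\Gamma-E|\le C\mathcal E.
\]
For small $\delta_1$ this gives $E\lesssim\Gamma+|b|^3$, $\Gamma(0)\lesssim X(0)$, and $\Gamma'\le-\frac15\Gamma+C_1|b|^3$. By \eqref{ab} we also have $\big|(|b|^3)'\big|\lesssim\delta_1^2(|b|^3+\Gamma)$. Decreasing $\delta_1$, we obtain
\[
(\Gamma-12C_1|b|^3)'\le-\tfrac16\Gamma+2C_1|b|^3=-\tfrac16(\Gamma-12C_1|b|^3).
\]
Hence $\Gamma(\tau)\le\Gamma(0)e^{-\tau/6}+12C_1|b(\tau)|^3$, which proves \eqref{E}. \qed

\section{Global existence and norm growth}\label{sec:global}

We now prove Theorem~\ref{thm:global}. Let $\tau(\rho)$ be the first time at which $X=\rho$, for $\rho>X(0)$. If there is no such time, the solution is global and we set $\tau(\rho)=\infty$. At time $\tau(2\delta)$, \eqref{E} gives $m\ge\delta$ when $\delta$ and then $\eps$ are small. Theorem~\ref{thm:main} gives $\liminf\eps^2\log T_\delta\ge s_*$. The assertions about $T_\delta$ therefore reduce to
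\begin{equation}\label{goal}
\limsup_{\eps\to0}\eps^2\tau(\delta)\le s_*\qquad\text{for all small }\delta>0.
\end{equation}
We begin with two lemmas.

\begin{lemma}[Control by the zero frequency]\label{lem:control}
Let $\gamma\le0$. If $\rho=\max_{[0,\tau_1]}X$ is sufficiently small, then
\[
\rho^2\lesssim X(0)^2+\max_{[0,\tau_1]}|b|^2+\rho^3\int_0^{\tau_1}|b|^3\,d\tau.
\]
Consequently, if $\delta$ is small and
\begin{equation}\label{bdecay}
|b(\tau)|\le C'(\eps^{-2}+\tau)^{-\frac12}\quad\text{on }[0,\tau(\delta))
\end{equation}
with $C'$ independent of $\eps$, then for small $\eps$ the solution is global and obeys \eqref{bound}.
\end{lemma}

\begin{proof}
By \eqref{E}, $E\lesssim X(0)+|b|$ and $\int E\lesssim\rho+\int|b|^3$. Up to the time $\max\{0,-\log\xi^2\}$, we have $|a(\tau,\xi)|\le X(0)+|b|+E$ by \eqref{inner}. After that time we apply \eqref{outer} and discard the term containing $\gamma$. Absorbing $C\rho^4$ into the left side gives the inequality. Under \eqref{bdecay} we have $\int|b|^3=O(\eps)$, so $\rho=O(\eps)$ uniformly in $\tau_1<\tau(\delta)$. Thus $\tau(\delta)=\infty$.
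\end{proof}

For a smooth $2\pi$-periodic real function $\phi$, let $V(re^{i\theta})=re^{\phi(\theta)}$. This function is Lipschitz and comparable to $r$. Its derivative along $F$ is $(p+q\phi')r^2V$.

\begin{lemma}[Lyapunov functions]\label{lem:lyap}
If $q$ has no zero, we can choose $\phi$ so that $p+q\phi'$ equals the constant $c_*=\int_0^{2\pi}\frac p{|q|}\big/\int_0^{2\pi}\frac1{|q|}$. If $q$ has zeros and $p<0$ at all of them, we can choose $\phi$ so that $p+q\phi'<0$.
\end{lemma}

\begin{proof}
In the first case take $\phi'=(c_*-p)/q$, which has mean zero. In the second, choose $K,c>0$ with $p-Kq^2\le-2c$. Take $\phi'=-Kq+\alpha(q^2+\eta^2)^{-1/2}$, where the constant $\alpha$ makes the mean zero. Since $\int|q|^{-1}=\infty$, we have $|\alpha|\le c$ for small $\eta>0$, and then $p+q\phi'\le-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) Let $K$ be large and $K\eps\le\rho\le\delta/2$. By Theorem~\ref{thm:main}, $\tau(\rho)\ge\eps^{-1}$ for small $\eps$. Hence $E\lesssim\rho^3$ on $[\tau(\rho),\tau(2\rho))$. By \eqref{inner}, there is then a frequency $\xi$ with $\xi^2e^{\tau(\rho)}\ge1$ and $|a(\tau(\rho),\xi)|\ge\rho/2$.

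Let $L=300/\gamma$. For $\tau(\rho)\le\tau\le\min\{\tau(2\rho),\tau(\rho)+L\rho^{-2}\}$, the error in \eqref{outer} is $O(\rho^4)$. For small $\delta$ we get
\[
|a(\tau,\xi)|^2\ge\tfrac18\rho^2+\gamma\int_{\tau(\rho)}^\tau|a|^4,\qquad\text{and therefore}\qquad|a(\tau,\xi)|^2\ge\tfrac\gamma{64}\rho^4(\tau-\tau(\rho)).
\]
As $|a|^2\le4\rho^2$, this forces $\tau(2\rho)\le\tau(\rho)+L\rho^{-2}$. Summing over $\rho=2^{-j}\delta\ge K\eps$ gives
\[
\tau(\delta)\le\tau(2K\eps)+2L(K\eps)^{-2}.
\]
By Theorem~\ref{thm:main}, $\eps^2\tau(2K\eps)\le s_*$ for small $\eps$. Letting $K\to\infty$ proves \eqref{goal}.

\smallskip
(ii) Here $s_*=s_0$. Since $z_0\neq0$, \eqref{bz} gives $X(0)e^{-\tau/6}<|b|^3$ at $\tau=\eps^{-1}$. While this inequality holds and $\tau<\tau(\delta)$, \eqref{E} and \eqref{ab} give $b'=F(b)+O(|b|^5)$. Then $|b'|\lesssim\delta^2|b|$, so $e^{\tau/6}|b|^3$ increases and the inequality persists. Writing $b=re^{i\theta}$, we conclude that
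\begin{equation}\label{polar}
r'=r^3\big(p(\theta)+O(r^2)\big),\qquad\theta'=r^2\big(q(\theta)+O(r^2)\big)\qquad\text{on }[\eps^{-1},\tau(\delta)).
\end{equation}

Put $\iota=1$ if $s_0<\infty$ and $\iota=-1$ otherwise. We claim that there are a function $V$ as above and $c>0$ such that, for each $s_1<s_0$ close enough to $s_0$ and all small $\eps$,
\begin{equation}\label{claim}
\iota\,V(b)'\ge cV(b)^3\quad\text{on }[s_1\eps^{-2},\tau(\delta)).
\end{equation}
If $q$ has no zero, then $c_*\neq0$ by nondegeneracy, and $c_*$ has sign $\iota$. In this case \eqref{claim} follows from Lemma~\ref{lem:lyap} and \eqref{polar}.

Suppose that $q$ has zeros. They are finite in number, since $z_0$ is regular. We have $\int_0^{s_0}|z|^2ds=\infty$: otherwise $\log|z|$ would be bounded, so that $s_0=\infty$ and the integral would diverge after all. Hence $\arg z(s)$ converges monotonically to a zero $\theta_*$ of $q$. By nondegeneracy $p(\theta_*)\neq0$, and its sign is $\iota$. Choose $d_0=d_0(\lambda)>0$ so that on $|\theta-\theta_*|\le d_0$ the function $p$ has no zero and $q$ vanishes only at $\theta_*$. Since $z_0$ is regular, there are two cases.
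\begin{itemize}
\item $q'(\theta_*)<0$. For small $\delta$, the region $|\theta-\theta_*|\le d_0$ is forward invariant under \eqref{polar}.
\item $q'(\theta_*)=0$, and $\arg z(s)$ approaches $\theta_*$ strictly from one side. Let $d=\pm(\theta-\theta_*)$ be positive on that side. For small $\delta$, the region $-\iota r\le d\le d_0$ is forward invariant. Indeed, $d'<0$ at $d=d_0$. At $d=-\iota r$ we have $q=O(r^2)$, so $(d+\iota r)'=r^3|p|+O(r^4)>0$.
\end{itemize}
In both cases \eqref{bz} places $b(s_1\eps^{-2})$ in the region for small $\eps$. This proves \eqref{claim} with $V=r$.

If $\iota=1$, then \eqref{claim} and \eqref{bz} give $\limsup\eps^2\tau(\delta)\le s_1+C|z(s_1)|^{-2}$. Letting $s_1\uparrow s_0$ proves \eqref{goal}. If $\iota=-1$, they give \eqref{bdecay}, and Lemma~\ref{lem:control} applies.

\smallskip
(iii) If $\gamma>0$ or some solution of \eqref{ode} blows up, then $s_*<\infty$ for some $\psi$. Necessity thus follows from Theorem~\ref{thm:main}.

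For sufficiency, let $\|\psi\|_\Sigma=1$. The hypotheses imply that $c_*<0$ if $q$ has no zero, and that $p<0$ at every zero of $q$ otherwise. By Lemma~\ref{lem:lyap}, \eqref{ab} and \eqref{E},
\[
V(b)'\le-cV(b)^3+C\delta^2\big(\eps e^{-\tau/6}+V(b)^3\big)\quad\text{a.e. on }[0,\tau(\delta)).
\]
For small $\delta$, the function $f=V(b)+\eps e^{-\tau/6}$ therefore satisfies $f'\le-c'f^3$ and $f(0)\lesssim\eps$. This gives \eqref{bdecay} with $C'=C'(\lambda)$, and Lemma~\ref{lem:control} applies uniformly in $\psi$.

\smallskip
(iv) Now $q$ has no zero and $c_*=0$. Let $\|\psi\|_\Sigma=1$, and suppose $X\le A\eps$ on $[0,\tau_1]$, where $A\geq1$ and $\tau_1\le A^{-6}\eps^{-4}$. For small $\eps$, \eqref{ab} and \eqref{E} give
\[
V(b)\lesssim\eps+(A\eps)^2\big(\eps+(A\eps)^3\tau_1\big)\lesssim\eps.
\]
Lemma~\ref{lem:control} then yields $X^2\lesssim\eps^2+(A\eps)^6\tau_1\lesssim\eps^2$, with constants independent of $A$. Taking $A$ large closes the bootstrap.
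\end{proof}

\section{Blowup for a model nonlinearity}\label{sec:blowup}

In this section we prove Theorem~\ref{thm:blowup}. Multiplying $u$ by a constant, we may assume $\gamma=1$. Put $\kappa=\Re\lambda_4/\Im\lambda_4$ and $u=(it)^{-1/2}e^{ix^2/2t}v(\tau,x/t)$. Then
\begin{equation}\label{v}
v_\tau=ihv_{\xi\xi}+\mu|v|^2v,\qquad h=\tfrac12e^{-\tau},\qquad\mu=\tfrac12(1-i\kappa).
\end{equation}
Since $v(0)$ is Schwartz, $v$ is smooth in $\tau<\log T_{\max}$ with values in every $H^j$, and the usual energy estimate gives
\begin{equation}\label{Hj}
\|v(\tau)\|_{H^j}\le\|v(0)\|_{H^j}\exp\Big(C_j\int_0^\tau\|v\|_\infty^2\Big).
\end{equation}
Also $v(\tau)\not\equiv0$, since its $L^2$-norm increases. For a constant $\beta>0$, define
\[
n(\tau)=\|v(\tau)\|_\infty^{-2},\qquad\ell=(hn/\beta)^{\frac12},\qquad W(\tau,y)=n^{\frac12}v(\tau,\ell y).
\]
Thus $\|W\|_\infty=1$, and $\beta$ is the strength of the dispersion at the scale $\ell$.

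\begin{proposition}[Blowup criterion]\label{prop:crit}
There is $\kappa_0>0$ such that for each $\kappa\ge-\kappa_0$ there are $k\in\mathbb N$ and $\beta>0$ with the following property. If
\begin{equation}\label{flat}
\|\partial_y^jW(\tau_0)\|_\infty\le\beta\qquad\text{for }1\le j\le k+2,
\end{equation}
then $-2\le n_\tau\le-\frac12$ a.e. on $[\tau_0,\log T_{\max})$. In particular, $\log T_{\max}\le\tau_0+2n(\tau_0)$.
\end{proposition}

The point is that dispersion widens any peak of $|v|$ that narrows to the scale $\ell$, so the solution never leaves the ODE regime. A related drift of the curvature determines the blowup profiles of the complex Ginzburg--Landau equation \cite{MZ,NZ}. Lacking parabolic smoothing, we use the damping of high derivatives in self-similar variables, as in \cite{MRRS}. To allow any number of peaks, we measure derivatives in the modulation space $\M=M^{\infty,1}$, on which the Schr\"odinger group is known to be bounded \cite{BGOR}. Appendix~\ref{sec:app} contains its definition and the proof of the following standard facts.

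\begin{lemma}\label{lem:M}
The norm of $\M$ is invariant under conjugation, and
\begin{gather*}
\|f\|_\infty\le\|f\|_\M\lesssim\|f\|_{C^2},\qquad\|f_1f_2\|_\M\lesssim\|f_1\|_\M\|f_2\|_\M,\\
\|[e^{i\alpha\partial_{yy}}f](\rho\,\cdot)\|_\M\lesssim\|f\|_\M\qquad(|\alpha|\le1,\ 0<\rho\le1),\\
\|\partial^jf\|_\M\le C_k\|\partial f\|_\M^{\frac{k-j}{k-1}}\|\partial^kf\|_\M^{\frac{j-1}{k-1}}\qquad(1\le j\le k).
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
We use the time $\sigma=\int_{\tau_0}^\tau d\tau/n$. A dot denotes $\partial_\sigma=n\partial_\tau$ \emph{at fixed $\xi=\ell y$}. We will choose large constants $K,k,A,R$ and small constants $\eta,\beta$, in this order, with $k\ge8$. The bootstrap assumption is
\begin{equation}\label{boot}
\|\partial_y^kW\|_\M\le A\qquad\text{for }0\le\sigma\le\sigma_1.
\end{equation}
The left side is continuous in $\sigma$, and it is $O(\beta)$ at $\sigma=0$. In Steps 1--3, constants in $O(\cdot)$ may depend on $k,A,R$ and an upper bound for $|\kappa|$, but not on $\eta$ or $\beta$. In particular $\|W\|_{C^k}=O(1)$.

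\smallskip
\emph{Step 1: Amplitude and phase.} Where $v\ne0$, write locally $v=\Pi^{-\mu}e^{i\vartheta}$ with $\Pi=|v|^{-2}$ and $\vartheta$ real. Set
\[
P=\Pi/n=|W|^{-2}\ge1,\qquad Z=W_{yy}/W,\qquad P_j=\partial_y^jP,\qquad\vartheta_j=\partial_y^j\vartheta .
\]
Then \eqref{v} reads
\begin{equation}\label{Pi}
\Pi_\tau=-1+2\beta P\Im Z,\qquad\dot\vartheta=\beta(\Re Z-\kappa\Im Z).
\end{equation}
On $\{P\le2R\}$, the functions $P$ and $Z$ and their first six $y$-derivatives are $O(1)$. The function $n=\min\Pi$ is locally Lipschitz, and where it is differentiable, $n_\tau$ equals $\Pi_\tau$ at a minimum point. Hence, almost everywhere,
\begin{equation}\label{n}
n_\tau=-1+O(\beta),\qquad\omega:=-\dot\ell/\ell=\tfrac12(n-n_\tau)\ge\tfrac14.
\end{equation}
It therefore suffices to close the bootstrap. From \eqref{Pi} and \eqref{n} we obtain, on $\{P\le2R\}$,
\begin{align}
\dot P&=P-1+O(\beta),\label{P0}\\
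\dot P_j&=-\big(n+(j-2)\omega\big)P_j+2\beta\,\partial_y^j(P\Im Z),&&j\ge2,\label{Pj}\\
\dot\vartheta_j&=-j\omega\vartheta_j+\beta\,\partial_y^j(\Re Z-\kappa\Im Z),&&j\ge1.\label{thj}
\end{align}
By \eqref{P0}, $\dot P\ge\eta/2$ whenever $1+\eta\le P\le2R$. So for fixed $\xi$, each of the conditions $P\le1+\eta$ and $P\le R$ propagates backward to $\sigma=0$. Moreover, the time spent in $1+\eta\le P\le R$ is at most $2R/\eta$.

By \eqref{flat}, the quantities $P_j$ and $\vartheta_j$ with $1\le j\le6$ are initially $O(\beta)$ on $\{P\le R\}$. Integrating \eqref{Pj} and \eqref{thj}, we find
\begin{equation}\label{jets}
P_3,\dots,P_6=O(\beta),\qquad\vartheta_1,\dots,\vartheta_6=O(\beta)\qquad\text{on }\{P\le R\}.
\end{equation}

\smallskip
\emph{Step 2: The curvature.} We show that
\begin{equation}\label{curv}
|P_2|\le2\qquad\text{on }\{P\le1+\eta\}.
\end{equation}
Near a point of this set, $P$ is bounded in $C^3$ on an interval of length independent of $\eta$ and $\beta$. Since $P\ge1$, Taylor's formula gives $P_1=O(\eta^{1/2})$ and $P_2\ge-O(\eta^{1/3})$ on the set.

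If \eqref{curv} fails, there are therefore a point $\xi$ and a first time $\sigma_*>0$ at which $P_2(\sigma_*,\xi)=2$, with $P(\cdot,\xi)\le1+\eta$ on $[0,\sigma_*]$. The function $P_2=\beta^{-1}h\Pi_{\xi\xi}$ is $C^1$ in time. So at $(\sigma_*,\xi)$, \eqref{Pj} gives
\begin{equation}\label{touch}
0\le\dot P_2=-2n+2\beta\mathcal D,\qquad\mathcal D:=\partial_y^2(P\Im Z).
\end{equation}
We will reach a contradiction by showing $\mathcal D<0$. Up to a function of time, the argument of $W$ is $\phi=\vartheta+\frac\kappa2\log P$. With $\phi_j=\partial_y^j\phi$, we have $P\Im Z=P\phi_2-P_1\phi_1$, whence
\begin{equation}\label{D}
\mathcal D=P\phi_4+P_1\phi_3-P_2\phi_2-P_3\phi_1.
\end{equation}
By \eqref{jets}, the derivatives of $P$ of order at most six at $(\sigma_*,\xi)$ are within $O(\eta^{1/2})$ of those of $1+y^2$ at $y=0$. Thus $\phi_2=\kappa+O(\eta^{1/2})$, $\phi_4=-6\kappa+O(\eta^{1/2})$, and
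\[
\mathcal D=-8\kappa+O(\eta^{\frac12}).
\]
For any fixed $\kappa>0$, this is negative once $\eta$ is small.

For $|\kappa|\le\kappa_0$ we need the next order, and we choose $K,k,A,R,\eta,\beta$ independently of such $\kappa$. By \eqref{touch}, $n(\sigma_*)=O(\beta)$. Let $L=\log(1/\eta)$ and $I=[\sigma_*-L,\sigma_*]\cap[0,\infty)$. Since $\dot n/n=n_\tau\ge-2$, we have $n=O(\beta\eta^{-2})$ on $I$. Taking $\beta\le\eta^4$, we deduce from \eqref{Pj} and \eqref{n} that
\[
P_2(\cdot,\xi)=2+O(\eta),\qquad\omega=\tfrac12+O(\eta)\qquad\text{on }I.
\]
As $P_2(0,\xi)=O(\beta)$, the interval $I$ has full length $L$. Throughout $I$, the derivatives of $Z$ of order at most four at $\xi$ are then within $O(\eta^{1/2}+|\kappa|)$ of those at $y=0$ of
\[
\frac{\partial_y^2(1+y^2)^{-1/2}}{(1+y^2)^{-1/2}}=\frac{2y^2-1}{(1+y^2)^2}=-1+4y^2-7y^4+\cdots.
\]
The quantities $\Theta_j=\vartheta_j/\beta$ are $O(1)$ by \eqref{jets}. By \eqref{thj}, on $I$ they satisfy
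\[
\dot\Theta_2=-\Theta_2+8+O(\eta^{\frac12}+|\kappa|),\qquad\dot\Theta_4=-2\Theta_4-168+O(\eta^{\frac12}+|\kappa|).
\]
Since $e^{-L}=\eta$, we have $(\Theta_2,\Theta_4)=(8,-84)+O(\eta^{1/2}+|\kappa|)$ at time $\sigma_*$. Inserting this into \eqref{D} gives
\[
\mathcal D=\beta\big(-100+O(\eta^{\frac12})\big)+O(|\kappa|).
\]
This is negative if $\eta$ is small and $\kappa_0$ is a small multiple of $\beta$. Hence \eqref{curv} holds in both cases.

\smallskip
\emph{Step 3: Low derivatives.} We show that
\begin{equation}\label{low}
\|W\|_{C^3}\le K,
\end{equation}
where $K$ depends only on an upper bound for $|\kappa|$. By \eqref{Pj}, $|P_2|$ grows by at most $O(\beta/\eta)$ during the time spent in $1+\eta\le P\le R$. With \eqref{curv} and the initial bound, this gives $|P_2|\le3$ on $\{P\le R\}$.

From a point of this set, move a distance $|P_1|/3$ in the direction in which $P$ decreases. We remain in the set, and $P$ drops by at least $P_1^2/6$. Hence $P_1^2\le6P$. Up to a constant phase $W=P^{-\mu}e^{i\vartheta}$, so these bounds and \eqref{jets} prove \eqref{low} on $\{P\le R\}$.

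We have also shown that $|\partial_y\sqrt P|\le2$ on $\{P\le R\}$. If $|W(y_0)|<R^{-1/2}$, it follows that $|W|\le(\sqrt R-2)^{-1}$ on $[y_0-1,y_0+1]$. The $C^4$-norm of $W$ is bounded in terms of $k$ and $A$ alone. By interpolation on this interval, $|\partial_y^jW(y_0)|\le1$ for $j\le3$ if $R=R(k,A)$ is large. This proves \eqref{low}.

\smallskip
\emph{Step 4: High derivatives.} Let $Y=\partial_y^kW$. We rescale Duhamel's formula for $\partial_\xi^kv$ to get
\[
Y(\sigma)=\mathcal S(\sigma,0)Y(0)+\mu\int_0^\sigma\mathcal S(\sigma,\sigma')\,\partial_y^k(|W|^2W)(\sigma')\,d\sigma',
\]
where
\[
\mathcal S(\sigma,\sigma')f=\Big(\frac{n(\sigma)}{n(\sigma')}\Big)^{\frac12}\rho^k\,[e^{i\alpha\partial_{yy}}f](\rho\,\cdot),\qquad\rho=\frac{\ell(\sigma)}{\ell(\sigma')},\qquad\alpha=\beta\int_{\sigma'}^\sigma\frac{\ell(\sigma'')^2}{\ell(\sigma')^2}\,d\sigma''.
\]
By \eqref{n}, $n$ decreases, $\rho\le e^{-(\sigma-\sigma')/4}$ and $0\le\alpha\le2\beta$. By Lemma~\ref{lem:M}, the norm of $\mathcal S(\sigma,\sigma')$ on $\M$ is at most $Ce^{-k(\sigma-\sigma')/4}$, with $C$ absolute.

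In the Leibniz expansion of $\partial_y^k(|W|^2W)$, three terms have all derivatives on one factor. They are bounded in $\M$ by $CK^2\|Y\|_\M$. In every other term at least two factors are differentiated. Since $\|W\|_\M+\|W_y\|_\M\lesssim K$ by \eqref{low}, Lemma~\ref{lem:M} bounds these terms by $C_{k,K}(1+\|Y\|_\M)^{(k-2)/(k-1)}$. Hence $\mathcal Y=\max_{[0,\sigma_1]}\|Y\|_\M$ satisfies
\[
\mathcal Y\le C+\frac{C|\mu|K^2}{k}\,\mathcal Y+C_{k,K}|\mu|(1+\mathcal Y)^{\frac{k-2}{k-1}},
\]
with $C$ absolute. Choose $k\ge2C|\mu|K^2$. Then $\mathcal Y$ is bounded in terms of $k$, $K$ and $|\mu|$ alone, and we take $A$ to be twice this bound. This improves \eqref{boot}, which therefore holds up to $T_{\max}$. The proposition now follows from \eqref{n} and the positivity of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Fix $0<S<s_*$ and put $\tau_0=S\eps^{-2}$. By Theorem~\ref{thm:main}, $\|v\|_\infty=O(\eps)$ on $[0,\tau_0]$, and
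\[
\eps^2n(\tau_0)\to\Lambda(S)^{-2}=s_*-S.
\]
By \eqref{Hj}, $\|v(\tau_0)\|_{H^{k+3}}=O(\eps)$. Since $\ell(\tau_0)^2=O(\eps^{-2}e^{-S/\eps^2})$, we have $\|\partial_y^jW(\tau_0)\|_\infty=O(\ell(\tau_0)^j)\to0$ for $1\le j\le k+2$. So \eqref{flat} holds for small $\eps$, and Proposition~\ref{prop:crit} gives
\[
S\le\liminf_{\eps\to0}\eps^2\log T_{\max}\le\limsup_{\eps\to0}\eps^2\log T_{\max}\le S+2(s_*-S).
\]
Now let $S\uparrow s_*$. Finally, $n$ decreases to $0$ as $t\uparrow T_{\max}$, since otherwise the solution could be continued. Thus $n$ is comparable to $\log(T_{\max}/t)$, and the blowup rate follows from $\|u(t)\|_\infty^{-2}=tn$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:M}}\label{sec:app}

Fix an even real $\chi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\chi(\cdot-l)=1$. Define
\[
\Box_l=\chi(-i\partial_y-l),\qquad\|f\|_\M=\sum_{l\in\mathbb Z}\|\Box_lf\|_\infty.
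\]
Invariance under conjugation and $\|f\|_\infty\le\|f\|_\M$ are clear. The operators $\Box_l$ are uniformly bounded on $L^\infty$. For $|l|\ge2$, the multiplier $\zeta^{-2}\chi(\zeta-l)$ has a kernel of $L^1$-norm $O(l^{-2})$. This gives $\|f\|_\M\lesssim\|f\|_{C^2}$.

If $\wh f$ is supported in an interval of length $4$, then $\|f\|_\M\lesssim\|f\|_\infty$. Applying this to $\Box_lf_1\,\Box_{l'}f_2$ and to $(\Box_lf)(\rho\,\cdot)$ and summing proves the product and dilation bounds.

Let $\tilde\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The kernel of $\tilde\chi(\zeta-l)e^{-i\alpha\zeta^2}$ is a modulated translate of the kernel for $l=0$. Its $L^1$-norm is thus bounded uniformly in $l$ and $|\alpha|\le1$, which proves the bound for $e^{i\alpha\partial_{yy}}$.

The last estimate follows by applying the Landau--Kolmogorov inequality in $L^\infty(\R)$ to each $\Box_l\partial f$, and then H\"older's inequality in $l$. \qed

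\end{document}
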